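\documentclass[11pt,a4paper]{article}

\usepackage[a4paper,hmargin=2.8cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[bookmarksnumbered=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}

\newcommand{\di}{\textnormal{d}}
\newcommand{\Tbb}{\mathbb{T}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Pfrak}{\mathfrak{P}}
\newcommand{\Zbf}{\mathbf{Z}}
\newcommand{\kF}{k_{\textnormal{F}}}
\newcommand{\BF}{B_{\textnormal{F}}}
\newcommand{\pw}{\psi_{\textnormal{pw}}}
\newcommand{\trial}{\psi_{\textnormal{trial}}}
\newcommand{\EHF}{\mathcal{E}_{\textnormal{HF}}(\omega_{\textnormal{pw}})}
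\newcommand{\ERPA}{E_N^{\textnormal{RPA}}}
\newcommand{\Hcorr}{\mathcal{H}_{\textnormal{corr}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\kb}[2]{\lvert#1\rangle\langle#2\rvert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\title{A Short Proof of the Optimal Upper Bound\\ for the Correlation Energy of a Mean-Field Fermi Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benedikter, Nam, Porta, Schlein and Seiringer proved that the random-phase approximation bounds the correlation energy of a mean-field Fermi gas from above. We give an elementary proof of their theorem, with an error of order $N^{-2/3}\log N$ in place of $N^{-1/3-1/27}$. The trial state is the average of a Slater determinant whose orbitals are Gaussian random perturbations of plane waves. Integration by parts and Cauchy's estimate show that it is an approximate eigenvector of the Hamiltonian. The argument needs no Bogoliubov transformation, no decomposition of the Fermi surface, and no bound on the number of excitations.
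\end{abstract}

\tableofcontents

\section{Introduction}
A single Slater determinant accounts for almost all of the ground state energy of a dense Fermi gas. The missing part, the correlation energy, is predicted by the \emph{random-phase approximation (RPA)}. The purpose of this paper is to show that, in the mean-field regime, the RPA upper bound follows from a short computation with a Gaussian average of Slater determinants.

\medskip

Let $\Tbb^3=\Rbb^3/(2\pi\Zbb^3)$, and let $V(x)=\sum_{k\in\Zbb^3}\hat V(k)e^{ik\cdot x}$ be a pair potential, that is, a real and even function on $\Tbb^3$. The mean-field Hamiltonian of $N$ spinless fermions of mass $m>0$ is
\[
H_N:=-\frac{\hbar^2}{2m}\sum_{i=1}^N\Delta_{x_i}+\frac1N\sum_{1\le i<j\le N}V(x_i-x_j)\,,\qquad \hbar:=N^{-1/3}\,.
\]
We write $E_N$ for the bottom of its spectrum on the space $L^2_a((\Tbb^3)^N)$ of antisymmetric wave functions. We take $N=\abs{\BF}$, where $\BF:=\{h\in\Zbb^3:\abs h\le\kF\}$ is the Fermi ball. With the plane waves $f_h(x):=(2\pi)^{-3/2}e^{ih\cdot x}$, set
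\[
\pw:=\bigwedge_{h\in\BF}f_h\,,\qquad \omega_{\textnormal{pw}}:=\sum_{h\in\BF}\kb{f_h}{f_h}\,,\qquad \EHF:=\langle\pw,H_N\pw\rangle\,.
\]
Here an ordering of $\BF$ is fixed, and the wedge product is normalized by $\langle\bigwedge_h\varphi_h,\bigwedge_h\varphi'_h\rangle=\det(\langle\varphi_h,\varphi'_{h'}\rangle)_{h,h'}$. The \emph{correlation energy} is $E_N-\EHF$.

The RPA formula for the correlation energy goes back to Macke \cite{Mac50}, Bohm and Pines \cite{BP53}, and Gell-Mann and Brueckner \cite{GB57}. Sawada et al.\ \cite{SBFB57} obtained it by treating particle--hole pairs as bosons. In the mean-field regime, its second order in $V$ was established by Hainzl, Porta and Rexze \cite{HPR20}. The full formula was proved as an upper bound by Benedikter, Nam, Porta, Schlein and Seiringer \cite{BNPSS20}, for non-negative and compactly supported $\hat V$, using pairs delocalized over patches of the Fermi surface. Matching lower bounds followed in \cite{BNPSS21,BPSS23}. Christiansen, Hainzl and Nam developed a method without patches \cite{CHN23a}, which also covers the Coulomb potential \cite{CHN23b,CHN24}. More recently, the upper bound has been extended to the thermodynamic limit \cite{BLPS26}, and it has been shown that the simpler ansatz with pairs delocalized over the whole Fermi surface misses the optimal constant \cite{Ben26}.

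All proofs of the optimal upper bound that we know of use the trial state $e^B\pw$, where the unitary $e^B$ imitates a bosonic Bogoliubov transformation. Since pairs are only approximately bosonic, conjugation with $e^B$ produces many error terms. These are expanded by Duhamel's formula and bounded by powers of the number of excitations, which are in turn controlled by Gr\"onwall's lemma. In addition one needs either the patches or estimates on the individual entries of the Bogoliubov kernel.

The present proof has none of these steps. We parametrize Slater determinants $\Phi(Z)$ by a matrix $Z$ of particle--hole amplitudes. On the function $\Phi$, the Hamiltonian acts exactly as a differential operator in $Z$. This operator is a system of harmonic oscillators plus a remainder with coefficients of order $1/\kF$. Averaging $Z$ with a suitable Gaussian measure turns the oscillator part into a multiple of the identity. The remainder is controlled by Cauchy's estimate and the inequality $\det(1+Z^*Z)\le e^{\tr Z^*Z}$.

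The algebra behind this argument is old. The parametrization is due to Thouless \cite{Tho60}. Superposing Slater determinants is the generator coordinate method \cite{GW57}, from which Jancovici and Schiff \cite{JS64} derived the RPA by formally approximating the overlaps by Gaussians. The representation of one-body operators as differential operators is a form of the Dyson boson mapping \cite{JDFJ71}. The equation for our covariance matrix is the ring coupled-cluster equation, whose relation to the RPA was found in \cite{Fre77,SHS08}. Among rigorous works, the closest in spirit is that of Fournais, Ruba and Solovej \cite{FRS24} on a more strongly coupled regime. They too avoid Bogoliubov transformations, by mapping bosonic states linearly to fermionic ones; their error bounds grow rapidly with the number of bosons, which is kept fixed as $N\to\infty$. Our contribution is the observation that the Gaussian average gives a rigorous and quantitative proof, in which not even the norm of the trial state has to be computed.

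\section{Main Result}
With $\kappa_0:=(\frac{3}{4\pi})^{1/3}$, the RPA correlation energy is
\[
\ERPA:=\frac{\hbar\kappa_0}{2m}\sum_{k\in\Zbb^3}\abs k\left[\frac1\pi\int_0^\infty\log\left(1+4\pi\hat V(k)m\kappa_0\Big(1-\lambda\arctan\frac1\lambda\Big)\right)\di\lambda-\hat V(k)m\kappa_0\pi\right].
\]

\begin{thm}[RPA Upper Bound]\label{thm:main}
Assume that $\hat V$ is non-negative and has compact support. There is a constant $C$, depending only on $V$ and $m$, such that for all sufficiently large $\kF$ and $N=\abs{\BF}$,
\begin{equation}\label{eq:main}
E_N\le\EHF+\ERPA+C\hbar\,N^{-1/3}\log N\,.
\end{equation}
Moreover, there is a vector $\trial\neq0$ in the domain of $H_N$ such that
\begin{equation}\label{eq:quasimode}
\big\|\big(H_N-\EHF-\ERPA\big)\trial\big\|\le C\hbar\,N^{-1/3}\log N\,\norm{\trial}\,.
\end{equation}
\end{thm}

\begin{rems}\
\begin{enumerate}
\item The bound \eqref{eq:main} implies \cite[Theorem~2.1]{BNPSS20}, which has the same hypotheses and the error $\hbar\,\Ocal(N^{-1/27})$.
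\item The logarithm appears only when lattice sums are replaced by integrals. Before that step our error is $\Ocal(\hbar^2)$. An upper bound of this precision in terms of lattice sums is also contained in \cite[Theorem~1.1]{CHN23b}, which treats a much larger class of potentials. What is new here is the proof.
\item No result from the papers cited above is used in the proof.
\end{enumerate}
\end{rems}

By the variational principle and the Cauchy--Schwarz inequality, \eqref{eq:quasimode} implies \eqref{eq:main}, so it is enough to prove \eqref{eq:quasimode}. Since $mH_N$ is the Hamiltonian with mass $1$ and potential $mV$, we may assume $m=1$. From now on $\kF$ is large, and $k$ ranges over the finite set
\[
S:=\supp\hat V\setminus\{0\}\,.
\]
Constants $C$, and those implicit in $\Ocal$, depend only on $V$. Since $N=\frac{4\pi}{3}\kF^3+\Ocal(\kF^2)$, we have
\begin{equation}\label{eq:kappa}
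\kappa:=\hbar\kF=\kappa_0+\Ocal(\kF^{-1})\,.
\end{equation}

\section{Particle-Hole Pairs as Coordinates}
In this section we write the Hamiltonian in terms of one-body operators and compute how these act on Slater determinants.

\subsection{The Correlation Hamiltonian}
For an operator $A$ on $L^2(\Tbb^3)$, let $\di\Gamma(A):=\sum_{j=1}^NA_j$, with $A_j$ acting on the $j$-th particle. The functions $c_k(x):=\cos(k\cdot x)+\sin(k\cdot x)$ satisfy
\[
c_k(x)c_k(y)=\cos\big(k\cdot(x-y)\big)+\sin\big(k\cdot(x+y)\big)\,.
\]
As $\hat V$ is even, it follows that $V(x-y)=\hat V(0)+\sum_{k\in S}\hat V(k)c_k(x)c_k(y)$, and hence
\[
\sum_{i<j}V(x_i-x_j)=\frac12\sum_{k\in S}\hat V(k)\,\di\Gamma(c_k)^2+\frac{N^2\hat V(0)-NV(0)}{2}\,.
\]
We introduce
\[
T:=\frac{1}{2\kF}\Big(\di\Gamma(-\Delta)-\sum_{h\in\BF}\abs h^2\Big)\,,\qquad X_k:=\di\Gamma(g_kc_k)\,,\qquad g_k:=\frac{(\kappa\hat V(k))^{1/2}}{\kF}\,.
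\]
Because $\hbar\kappa/\kF=\hbar^2$ and $\hbar\kappa g_k^2=\hat V(k)/N$, the operators $H_N$ and $\hbar\kappa(T+\frac12\sum_kX_k^2)$ differ by a constant. Taking the expectation in $\pw$ and using $T\pw=0$ determines the constant:
\begin{equation}\label{eq:Hcorr}
H_N=\EHF+\hbar\kappa\,\Hcorr\,,\qquad \Hcorr:=T+\frac12\sum_{k\in S}\Big(X_k^2-\norm{X_k\pw}^2\Big)\,.
\end{equation}

\subsection{The Space of Particle-Hole Pairs}
Write $P:=\omega_{\textnormal{pw}}$ and $Q:=1-P$. Let $\Pfrak$ be the complex Hilbert space of all bounded operators $Z$ on $L^2(\Tbb^3)$ such that $Z=QZP$, with inner product $\langle Y,Z\rangle:=\tr Y^*Z$ and norm $\abs Z:=\langle Z,Z\rangle^{1/2}$. The operators $\kb{f_p}{f_h}$ with $p\notin\BF$ and $h\in\BF$ form an orthonormal basis of $\Pfrak$.

With $\zeta:=(1-i)/2$ we have $c_k(x)=\zeta e^{ik\cdot x}+\bar\zeta e^{-ik\cdot x}$. Accordingly, we define
\[
e_{k,p}:=\zeta\,\kb{f_p}{f_{p-k}}+\bar\zeta\,\kb{f_{-p}}{f_{k-p}}\qquad\text{for}\quad p\in L_k:=\{p\in\Zbb^3:\abs{p-k}\le\kF<\abs p\}\,.
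\]
These vectors are orthonormal in $\Pfrak$. Indeed, $2\abs\zeta^2=1$, and $e_{k,p}$ shares basis elements only with $e_{-k,-p}$, with which its inner product is $\zeta^2+\bar\zeta^2=0$. We identify $\Rbb^{L_k}$ with the real span of $(e_{k,p})_{p\in L_k}$.

The interaction and the kinetic energy enter through the vector $v_k\in\Rbb^{L_k}$ and the positive definite matrix $d_k:=\diag(d_{k,p}:p\in L_k)$, given by
\[
v_k:=g_k\,Qc_kP=g_k\sum_{p\in L_k}e_{k,p}\,,\qquad d_{k,p}:=\frac{\abs p^2-\abs{p-k}^2}{2\kF}\ge\frac{1}{2\kF}\,.
\]
The last inequality holds because the numerator is a positive integer. The next proposition contains all that we need to know about $L_k$. It is proved in Section~\ref{sec:counting}.

\begin{prp}[Lattice Sums]\label{prp:counting}
For $k\in S$ let
\[
\chi_k(\lambda):=\frac1{\kF^2}\sum_{p\in L_k}\frac{d_{k,p}}{d_{k,p}^2+\abs k^2\lambda^2}\,,\qquad 
\chi(\lambda):=2\pi\int_0^1\frac{u^2\,\di u}{u^2+\lambda^2}=2\pi\Big(1-\lambda\arctan\frac1\lambda\Big)\,.
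\]
Then
\[
\abs{L_k}=\pi\abs k\kF^2+\Ocal(\kF)\,,\qquad \chi_k(0)\le C\,,\qquad \int_0^\infty\abs{\chi_k(\lambda)-\chi(\lambda)}\,\di\lambda\le C\,\frac{\log\kF}{\kF}\,.
\]
\end{prp}

In particular, there is a constant $\beta>0$, independent of $N$, such that for all $k\in S$
\begin{equation}\label{eq:vbounds}
\abs{v_k}^2=\pi\kappa_0\hat V(k)\abs k+\Ocal(\kF^{-1})\,,\qquad \langle v_k,d_k^{-1}v_k\rangle=\kappa\hat V(k)\chi_k(0)\le\beta\,.
\end{equation}

\subsection{One-Body Operators as Differential Operators}
Following \cite{Tho60}, we associate with $Z\in\Pfrak$ the unnormalized Slater determinant
\[
\Phi(Z):=\bigwedge_{h\in\BF}(f_h+Zf_h)\,.
\]
Since $Zf_h$ is orthogonal to the range of $P$,
\begin{equation}\label{eq:gram}
\langle\pw,\Phi(Z)\rangle=1\,,\qquad \norm{\Phi(Z)}^2=\det(1+Z^*Z)\le e^{\abs Z^2}\,.
\end{equation}
By a \emph{polynomial} we mean a continuous holomorphic polynomial map $F:\Pfrak\to L^2_a((\Tbb^3)^N)$, such as $\Phi$. Its derivative in the direction $Y\in\Pfrak$ is $\partial_YF(Z):=\frac{\di}{\di t}F(Z+tY)|_{t=0}$, which is complex linear in $Y$. We define two operators on polynomials,
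\[
(\Dcal_kF)(Z):=\langle v_k,Z\rangle F(Z)+\partial_{v_k}F(Z)\,,\qquad (\Rcal_kF)(Z):=\partial_{Y}F(Z)\big|_{Y=W_k(Z)}\,,
\]
where
\[
W_k(Z):=g_k\,(Qc_kZ-Zc_kP-Zc_kZ)\in\Pfrak\,.
\]

\begin{lem}[Action on Slater Determinants]\label{lem:action}
For $k\in S$ we have
\begin{equation}\label{eq:Xaction}
X_k\Phi=(\Dcal_k+\Rcal_k)\Phi\qquad\text{and}\qquad\norm{X_k\pw}=\abs{v_k}\,.
\end{equation}
If $Z$ lies in the complex span of the vectors $e_{k,p}$, then
\begin{equation}\label{eq:Taction}
T\Phi(Z)=\sum_{k\in S}\sum_{p\in L_k}d_{k,p}\,\langle e_{k,p},Z\rangle\,\partial_{e_{k,p}}\Phi(Z)\,.
\end{equation}
\end{lem}

\begin{proof}
Let $A$ be a bounded operator on $L^2(\Tbb^3)$. From $1=(P+Z)P+(Q-Z)$ we get
\[
A(P+Z)=(P+Z)M+Y\,,\qquad M:=PA(P+Z)\,,\quad Y:=(Q-Z)A(P+Z)\in\Pfrak\,.
\]
In terms of the orbitals $\varphi_h:=(P+Z)f_h$ of $\Phi(Z)$, this says
\[
A\varphi_h=\sum_{h'\in\BF}\langle f_{h'},Mf_h\rangle\,\varphi_{h'}+Yf_h\,.
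\]
Now $\di\Gamma(A)\Phi(Z)$ is the sum over $h$ of the wedge products in which $\varphi_h$ is replaced by $A\varphi_h$. The terms with $h'\ne h$ vanish by antisymmetry, so
\begin{equation}\label{eq:general}
\di\Gamma(A)\Phi(Z)=(\tr M)\,\Phi(Z)+\partial_Y\Phi(Z)\,.
\end{equation}

For $A=g_kc_k$ we have $\tr PAP=0$ because $k\ne0$. Hence $\tr M=\langle v_k,Z\rangle$, while $Y=v_k+W_k(Z)$. This is the first identity in \eqref{eq:Xaction}. At $Z=0$ it reads $X_k\pw=\partial_{v_k}\Phi(0)$. The map $Y\mapsto\partial_Y\Phi(0)$ is an isometry, since it sends the basis $\kb{f_p}{f_h}$ to orthonormal Slater determinants. This gives the second identity.

If $Z$ lies in the span of the $e_{k,p}$, then all $\varphi_h$ are trigonometric polynomials, and the derivation of \eqref{eq:general} also applies to $A=-\Delta/(2\kF)$. This operator commutes with $P$, so $\tr M=\tr PAP$ and $Y=[A,Z]$. Since $[A,e_{k,p}]=d_{k,p}e_{k,p}$, we obtain \eqref{eq:Taction}.
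\end{proof}

\section{Construction of the Trial State}
The trial state will be the average of $\Phi$ with respect to a Gaussian measure. We begin by choosing the covariance.

\subsection{The Covariance Matrix}
Equation \eqref{eq:riccati} below is the condition under which the second derivatives of $\Phi$ coming from the kinetic energy cancel those coming from the interaction. It is the Riccati equation of \cite{SHS08}. The matrix $E$ used to solve it, and the integral formula for its trace, also appear in \cite{BNPSS20,CHN23a}.

\begin{lem}[Riccati Equation]\label{lem:riccati}
For every $k\in S$ there is a real symmetric matrix $\tau_k$ on $\Rbb^{L_k}$ such that, with $w_k:=(1-\tau_k)v_k$,
\begin{gather}
0\le\tau_k\le\frac{\beta}{\beta+2}\,,\qquad\tr\tau_k\le\frac\beta2\,,\label{eq:taubounds}\\
d_k\tau_k+\tau_kd_k=\kb{w_k}{w_k}\,,\label{eq:riccati}\\
\langle v_k,w_k\rangle=\frac{\abs k}{\pi}\int_0^\infty\log\big(1+2\kappa\hat V(k)\chi_k(\lambda)\big)\,\di\lambda\,.\label{eq:vw}
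\end{gather}
\end{lem}

\begin{proof}
We omit the index $k$ on vectors and matrices, and set
\[
E:=\big(d^2+2\,d^{1/2}\kb vv\,d^{1/2}\big)^{1/2}\,,\qquad K:=d^{-1/2}(E-d)\,d^{-1/2}\,,\qquad\tau:=K(2+K)^{-1}\,.
\]
The square root is operator monotone, so $E\ge d$ and $K\ge0$. Moreover $(1+K)d(1+K)=d^{-1/2}E^2d^{-1/2}=d+2\kb vv$, that is,
\begin{equation}\label{eq:K}
dK+Kd+KdK=2\kb vv\,.
\end{equation}
Multiply \eqref{eq:K} by $d^{-1/2}$ from both sides and take the trace. Since $KdK\ge0$, we find $\tr K\le\langle v,d^{-1}v\rangle\le\beta$. This implies \eqref{eq:taubounds}. Again by \eqref{eq:K},
\[
(2+K)(d\tau+\tau d)(2+K)=(2+K)dK+Kd(2+K)=4\kb vv\,,
\]
which is \eqref{eq:riccati} because $w=2(2+K)^{-1}v$. Consequently
\[
\langle v,w\rangle=\tfrac12\langle w,(2+K)w\rangle=\tfrac12\tr\big[(2+K)(d\tau+\tau d)\big]=\tr dK=\tr(E-d)\,.
\]
We apply the identity $a-b=\frac1\pi\int_0^\infty\log\frac{a^2+t^2}{b^2+t^2}\,\di t$, valid for $a,b>0$, to the eigenvalues of $E$ and $d$. As $E^2-d^2$ has rank one,
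\[
\tr(E-d)=\frac1\pi\int_0^\infty\log\frac{\det(E^2+t^2)}{\det(d^2+t^2)}\,\di t=\frac1\pi\int_0^\infty\log\Big(1+2\big\langle v,d(d^2+t^2)^{-1}v\big\rangle\Big)\di t\,.
\]
The substitution $t=\abs k\lambda$ gives \eqref{eq:vw}.
\end{proof}

\subsection{The Gaussian Average}
Let $\xi_k=(\xi_{k,p})_{p\in L_k}$, $k\in S$, be independent centered real Gaussian vectors with covariance matrices $\tau_k$. For a polynomial $F$ we write $\Ebb F$ for the expectation of $F(\Zbf)$, where
\[
\Zbf:=i\sum_{k\in S}\sum_{p\in L_k}\xi_{k,p}\,e_{k,p}\,.
\]
Our trial state is\footnote{The operators $b^*_{k,p}:=\di\Gamma(e_{k,p})$ commute and $\Phi(Z)=e^{\di\Gamma(Z)}\pw$, so $\trial$ equals the coupled-cluster state $\exp\big(-\frac12\sum_{k,p,q}(\tau_k)_{p,q}\,b^*_{k,p}b^*_{k,q}\big)\pw$. We will not use this formula.}
\begin{equation}\label{eq:trial}
\trial:=\Ebb\,\Phi\,.
\end{equation}
All values of $\Phi(\Zbf)$ lie in the span of a fixed finite set of plane wave Slater determinants. Thus $\trial$ belongs to the domain of $H_N$, and $T$ and $X_k^2$ may be applied under the expectation. By \eqref{eq:gram} we have $\langle\pw,\trial\rangle=1$, and therefore
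\begin{equation}\label{eq:normlower}
\norm{\trial}\ge1\,.
\end{equation}

We use two properties of the Gaussian measure.

\begin{lem}[Gaussian Integrals]\label{lem:gauss}
For every polynomial $F$, every $k\in S$ and every $y\in\Rbb^{L_k}$,
\begin{equation}\label{eq:ibp}
\Ebb\big[\langle y,\Zbf\rangle F(\Zbf)\big]=-\,\Ebb\,\partial_{\tau_ky}F\,.
\end{equation}
Furthermore, with $\sigma:=1+1/\beta$,
\begin{equation}\label{eq:moment}
\Ebb\big[e^{\sigma\abs{\Zbf}^2/2}\big]\le C\,.
\end{equation}
\end{lem}

\begin{proof}
Identity \eqref{eq:ibp} is the Gaussian integration by parts formula
\[
\Ebb[\xi_{k,p}\,G(\xi)]=\sum_{q\in L_k}(\tau_k)_{p,q}\,\Ebb\Big[\frac{\partial G}{\partial\xi_{k,q}}(\xi)\Big]
\]
for $G(\xi)=F(\Zbf)$. The sign comes from $\langle e_{k,p},\Zbf\rangle=i\xi_{k,p}$ and $\partial G/\partial\xi_{k,q}=i\,\partial_{e_{k,q}}F(\Zbf)$.

By \eqref{eq:taubounds}, every eigenvalue $x$ of $\sigma\tau_k$ lies in $[0,\frac{\beta+1}{\beta+2}]$, so $(1-x)^{-1}=1+\frac{x}{1-x}\le e^{(\beta+2)x}$. Since $\abs{\Zbf}^2=\sum_{k,p}\xi_{k,p}^2$, we obtain
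\[
\Ebb\big[e^{\sigma\abs{\Zbf}^2/2}\big]=\prod_{k\in S}\det(1-\sigma\tau_k)^{-1/2}\le\prod_{k\in S}\exp\Big(\frac{(\beta+2)\sigma}{2}\tr\tau_k\Big)\le C\,.\qedhere
\]
\end{proof}

\section{Applying the Hamiltonian to the Trial State}
In this section we compute $\Hcorr\trial$. We first show that the operators $\Rcal_k$ can be neglected, and then evaluate the remaining terms exactly.

\subsection{Estimating the Remainder}
The following lemma is the only many-body error estimate of the proof.

\begin{lem}[Bound on the Remainder]\label{lem:remainder}
For every $k\in S$ we have
\[
\big\|X_k^2\trial-\Ebb\,\Dcal_k^2\Phi\big\|\le C\kF^{-1}\,.
\]
\end{lem}

\begin{proof}
The bounded operator $X_k$ acts on the values of a polynomial and does not depend on $Z$, so it commutes with $\Dcal_k$ and $\Rcal_k$. Using \eqref{eq:Xaction} twice, we get $X_k^2\Phi=(\Dcal_k+\Rcal_k)X_k\Phi=(\Dcal_k+\Rcal_k)^2\Phi$. Hence
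\[
X_k^2\trial-\Ebb\,\Dcal_k^2\Phi=\Ebb\,G_k\,,\qquad G_k:=\big(\Dcal_k\Rcal_k+\Rcal_k\Dcal_k+\Rcal_k^2\big)\Phi\,.
\]
For a polynomial $F$ and $s>0$, let
\[
\norm F_s:=\sup_{Z\in\Pfrak}e^{-s\abs Z^2/2}\,\norm{F(Z)}\,.
\]
Cauchy's estimate for $t\mapsto F(Z+tY/\abs Y)$ on the circle $\abs t=1$ gives
\[
\norm{\partial_YF(Z)}\le\abs Y\,e^{s(\abs Z+1)^2/2}\,\norm F_s\,.
\]
We have $\abs{v_k}\le C$ by \eqref{eq:vbounds}. Since multiplication by $c_k$ has operator norm $\sqrt2$,
\[
\abs{W_k(Z)}\le\sqrt2\,g_k\big(2\abs Z+\abs Z^2\big)\le C\kF^{-1}(1+\abs Z)^2\,.
\]
For $s'>s$, the function $r\mapsto(1+r)^2e^{s(r+1)^2/2-s'r^2/2}$ is bounded on $[0,\infty)$. It follows that
\[
\norm{\Dcal_kF}_{s'}\le C_{s,s'}\norm F_s\,,\qquad\norm{\Rcal_kF}_{s'}\le C_{s,s'}\,\kF^{-1}\norm F_s\,,
\]
with $C_{s,s'}$ independent of $N$ and $F$. By \eqref{eq:gram}, $\norm\Phi_1\le1$. We apply the last bounds first with $(s,s')=(1,\frac{1+\sigma}2)$ and then with $(s,s')=(\frac{1+\sigma}2,\sigma)$. Each term of $G_k$ contains a factor $\Rcal_k$, and $\sigma>1$ is independent of $N$, so $\norm{G_k}_\sigma\le C\kF^{-1}$. Finally, by \eqref{eq:moment},
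\[
\norm{\Ebb\,G_k}\le\norm{G_k}_\sigma\;\Ebb\big[e^{\sigma\abs{\Zbf}^2/2}\big]\le C\kF^{-1}\,.\qedhere
\]
\end{proof}

\subsection{Kinetic Energy and Interaction Energy}

\begin{prp}[Main Terms]\label{prp:main}
We have
\[
T\trial=-\frac12\sum_{k\in S}\Ebb\,\partial_{w_k}^2\Phi\,,\qquad\quad\Ebb\,\Dcal_k^2\Phi=\Ebb\,\partial_{w_k}^2\Phi+\langle v_k,w_k\rangle\,\trial\,.
\]
\end{prp}

\begin{proof}
By \eqref{eq:Taction} and \eqref{eq:ibp},
\[
T\trial=-\sum_{k\in S}\sum_{p,q\in L_k}(d_k\tau_k)_{p,q}\;\Ebb\,\partial_{e_{k,q}}\partial_{e_{k,p}}\Phi\,.
\]
The derivatives commute, so $d_k\tau_k$ can be replaced by its symmetric part, which is $\frac12\kb{w_k}{w_k}$ by \eqref{eq:riccati}. This proves the first identity.

For the second one, \eqref{eq:ibp} with $y=v_k$ shows that $\Ebb\,\Dcal_kF=\Ebb\,\partial_{w_k}F$ for every polynomial $F$. By the product rule, $\partial_{w_k}\Dcal_k=\Dcal_k\partial_{w_k}+\langle v_k,w_k\rangle$. Therefore
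\[
\Ebb\,\Dcal_k^2\Phi=\Ebb\,\partial_{w_k}\Dcal_k\Phi=\Ebb\,\Dcal_k\partial_{w_k}\Phi+\langle v_k,w_k\rangle\,\Ebb\,\Phi=\Ebb\,\partial^2_{w_k}\Phi+\langle v_k,w_k\rangle\,\trial\,.\qedhere
\]
\end{proof}

\subsection{Proof of the Main Theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We insert Lemma~\ref{lem:remainder}, Proposition~\ref{prp:main} and $\norm{X_k\pw}=\abs{v_k}$ into the definition \eqref{eq:Hcorr} of $\Hcorr$. The terms $\Ebb\,\partial_{w_k}^2\Phi$ cancel. With \eqref{eq:normlower} we arrive at
\begin{equation}\label{eq:discrete}
\norm{(\Hcorr-\varepsilon_N)\trial}\le C\kF^{-1}\norm{\trial}\,,\qquad\varepsilon_N:=\frac12\sum_{k\in S}\big(\langle v_k,w_k\rangle-\abs{v_k}^2\big)\,.
\end{equation}
It remains to evaluate $\varepsilon_N$. The function $\chi$ is integrable, because $0\le\chi(\lambda)\le2\pi\min\{1,\lambda^{-2}\}$. Hence Proposition~\ref{prp:counting} and \eqref{eq:kappa} give
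\[
\int_0^\infty\abs{\kappa\chi_k(\lambda)-\kappa_0\chi(\lambda)}\,\di\lambda\le C\,\frac{\log\kF}{\kF}\,.
\]
Since $\abs{\log(1+x)-\log(1+y)}\le\abs{x-y}$ for $x,y\ge0$, we deduce from \eqref{eq:vw} and \eqref{eq:vbounds} that
\[
\varepsilon_N=\frac12\sum_{k\in S}\abs k\left[\frac1\pi\int_0^\infty\log\big(1+2\kappa_0\hat V(k)\chi(\lambda)\big)\,\di\lambda-\pi\kappa_0\hat V(k)\right]+\Ocal\Big(\frac{\log\kF}{\kF}\Big)\,.
\]
The main term is $\ERPA/(\hbar\kappa_0)$, as momenta $k\notin S$ do not contribute to $\ERPA$. Using \eqref{eq:kappa} once more, we get $\hbar\kappa\,\varepsilon_N=\ERPA+\Ocal(\hbar^2\log N)$. Multiplying \eqref{eq:discrete} by $\hbar\kappa$ and recalling \eqref{eq:Hcorr}, we obtain \eqref{eq:quasimode}.
\end{proof}

\section{Counting Particle-Hole Pairs}\label{sec:counting}
We still have to prove Proposition~\ref{prp:counting}. Estimates of this kind appear in \cite{HPR20,CHN23a}, and as in \cite{CHN23a} we slice the lattice into planes orthogonal to $k$. Since $k$ is fixed, Gauss' elementary bound for the circle problem is sufficient: if a planar lattice has a fundamental cell of area $a$, then any disc of radius $r$ contains $\pi r^2/a+\Ocal(1+r)$ lattice points, with a constant depending only on the lattice.

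\begin{proof}[Proof of Proposition~\ref{prp:counting}]
For $p\in\Zbb^3$ and $0\le u\le2$, set
\[
u_p:=\frac{\abs p^2-\abs{p-k}^2}{2\abs k\kF}=\frac{k\cdot p-\abs k^2/2}{\abs k\kF}\,,\qquad n(u):=\abs{\{p\in L_k:u_p>u\}}\,.
\]
For $p\in L_k$ we have $u_p=d_{k,p}/\abs k$ and, as $\kF$ is large,
\begin{equation}\label{eq:urange}
\frac{1}{2\abs k\kF}\le u_p\le1+\frac{\abs k}{2\kF}\le2\,.
\end{equation}

\paragraph{The Counting Function.} If $u_p>u\geq0$, then $\abs{p-k}<\abs p$, and therefore $\mathbf 1_{L_k}(p)=\mathbf 1_{\BF}(p-k)-\mathbf 1_{\BF}(p)$. We sum this identity over all $p\in\Zbb^3$ with $u_p>u$, and shift the summation variable in the first term. The result is
\[
n(u)=\Big|\Big\{q\in\BF:-\tfrac12\abs k^2<k\cdot q-u\abs k\kF\le\tfrac12\abs k^2\Big\}\Big|\,.
\]
Let $\ell:=\gcd(k_1,k_2,k_3)$. The map $q\mapsto k\cdot q$ sends $\Zbb^3$ onto $\ell\Zbb$. Its level sets are translates of the planar lattice $\Zbb^3\cap k^\perp$ and lie in planes at spacing $\ell/\abs k$, so this lattice has cell area $\abs k/\ell$. The condition on $k\cdot q$ selects exactly $\abs k^2/\ell$ of the planes. Each of them has distance $u\kF+\Ocal(1)$ from the origin, and thus meets the ball of radius $\kF$ in a (possibly empty) disc of area $\pi\kF^2(1-u^2)_++\Ocal(\kF)$. By Gauss' bound,
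\begin{equation}\label{eq:n}
n(u)=\pi\abs k\kF^2\,(1-u^2)_++\Ocal(\kF)\qquad\text{uniformly in }u\in[0,2]\,.
\end{equation}
Since $\abs{L_k}=n(0)$, this proves the first claim.

\paragraph{The Lattice Sums.} For $\lambda>0$ let $\phi_\lambda(u):=u/(u^2+\lambda^2)$. Since $\phi_\lambda(0)=0$,
\[
\chi_k(\lambda)=\frac1{\abs k\kF^2}\sum_{p\in L_k}\phi_\lambda(u_p)=\int_0^2\phi_\lambda'(u)\,\frac{n(u)}{\abs k\kF^2}\,\di u\,,\qquad\chi(\lambda)=\int_0^2\phi'_\lambda(u)\,\pi(1-u^2)_+\,\di u\,.
\]
From \eqref{eq:n} and $\abs{\phi_\lambda'(u)}\le(u^2+\lambda^2)^{-1}$ we conclude that
\begin{equation}\label{eq:pointwise}
\abs{\chi_k(\lambda)-\chi(\lambda)}\le\frac C{\kF}\int_0^2\frac{\di u}{u^2+\lambda^2}\le\frac{C}{\kF}\min\Big\{\frac1\lambda,\frac1{\lambda^2}\Big\}\,.
\end{equation}
In particular $\chi_k(1/\kF)\le C$. By \eqref{eq:urange} we have $u_p^2+\kF^{-2}\le(1+4\abs k^2)\,u_p^2$ for $p\in L_k$, so
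\[
\chi_k(0)\le(1+4\abs k^2)\,\chi_k(1/\kF)\le C\,,
\]
which is the second claim. For the third claim, we use \eqref{eq:pointwise} for $\lambda\ge1/\kF$, and $\abs{\chi_k(\lambda)-\chi(\lambda)}\le\chi_k(0)+2\pi\le C$ for $\lambda<1/\kF$.
\end{proof}

\end{document}
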